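\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[A short solution to the CCKY problem]{Twisted sums of $c_0$ and $\omega_1$-sequences of measures:\\ A short solution to the CCKY problem under CH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avil\'es, Marciszewski and Plebanek that, assuming the continuum hypothesis, $\ext(C(K),c_0)\neq0$ for all nonmetrizable compact spaces $K$. The twisted sums come from a single elementary construction applied to differences of Dirac measures. For compacta of weight $\omega_1$ the argument needs only $2^\omega<2^{\omega_1}$.
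\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a Banach space. An exact sequence of Banach spaces and bounded operators
\[ 0\lra c_0\lra X\lra Y\lra 0 \]
is called a \emph{twisted sum} of $c_0$ and $Y$. It is \emph{trivial} when the quotient map has a bounded linear right inverse, and one writes $\ext(Y,c_0)=0$ when all such sequences are trivial. Sobczyk's theorem shows that this happens if $Y$ is separable, for instance if $Y=C(K)$ with $K$ compact and metrizable. Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY,CCY} asked about the converse.

\begin{problem}\label{i:1}
Does $\ext(C(K),c_0)=0$ force the compact space $K$ to be metrizable?
\end{problem}

Positive answers for particular classes of compacta were found by Castillo \cite{Ca} and by Correa and Tausk \cite{CT}, among others. Marciszewski and Plebanek \cite{MP} showed that $K=2^{\omega_1}$ is a counterexample if Martin's axiom holds and the continuum hypothesis (CH) fails. Avil\'es, Marciszewski and Plebanek \cite[Theorem 5.8]{AMP} then proved that under CH the answer is positive. Our purpose is to simplify the proof of their theorem. The note contains the following results.

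\begin{description}
\item[Proposition \ref{ts:3}] Let $\ext(Y,c_0)=0$, and consider a bounded $\omega_1$-sequence in $Y^\ast$ which eventually vanishes at each vector. Then its terms are weak$^\ast$ limits of one bounded sequence along subsets of $\omega$ fixed in advance. No additional axioms are used here.
\item[Theorem \ref{ch:4}] Under CH, $\ext(C(K),c_0)\neq0$ whenever $K$ is compact and nonmetrizable. This is the theorem of \cite{AMP} in full generality.
\item[Theorem \ref{w:2}] If $K$ has weight $\omega_1$, the same conclusion follows from $\con<2^{\omega_1}$. In \cite[Corollary 4.12]{AMP} this was obtained for spaces carrying only $\con$ Radon probability measures.
\end{description}

We use two obstructions to triviality, and both are taken from earlier work. If $K$ is locally metrizable outside a finite set, there are too few measures; compare \cite[Corollary 5.6 and Theorem 5.7]{AMP}. Otherwise, one exploits the fact that a measure of given norm cannot be large on many disjoint open sets; compare \cite[Theorem 2.3]{CT} and \cite[Proposition 5.5]{AMP}.

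The simplification is that Proposition \ref{ts:3} leads directly to both obstructions, whatever the weight of $K$. Since the subsets of $\omega$ are fixed, we can choose the terms of the $\omega_1$-sequence independently of one another, and it only remains to count or to diagonalize. This replaces the two inverse limit constructions of maps on $\beta\omega\sm\omega$ in \cite[Lemma 4.4 and Proposition 5.2]{AMP}. We also do without countable discrete extensions and the uniform bound for liftings \cite[Theorems 3.1 and 3.2]{AMP}, and without the argument reducing arbitrary weight to weight $\con$ in \cite[Theorem 5.8]{AMP}.

Apart from textbook facts, we quote only a topological reflection theorem of Juh\'asz. It is used in \cite{AMP} as well, and it is needed only when the weight of $K$ exceeds $\omega_1$.

\section{Preliminaries}

Banach spaces are real and compact spaces are Hausdorff. We put $\con=2^\omega$. For functions $p,q$ defined on $\omega$, the notation $p=^\ast q$ means that $p(k)=q(k)$ for all but finitely many $k$.

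The dual of $C(K)$ is the space $M(K)$ of finite signed Radon measures, normed by $\|\mu\|=|\mu|(K)$. The integral of $f$ is denoted by $\mu(f)$, and the Dirac measure at $x$ by $\delta_x$. For infinite $K$, the density of $C(K)$ equals the weight of $K$. A compact space $K$ is metrizable if and only if countably many continuous functions separate its points; in that case $|M(K)|\le\con$.

We record a standard observation.

\begin{lemma}\label{p:1}
If $P$ is an infinite subset of a compact space $K$, then there are pairwise disjoint open sets $U_i\sub K$, $i<\omega$, each of which meets $P$.
\end{lemma}

\begin{proof}
Let $W$ be an open set with $W\cap P$ infinite; initially $W=K$. Take open sets $U,V\sub W$ which meet $P$ and have disjoint closures. The sets $W\sm\overline U$ and $W\sm\overline V$ cover $W$, so one of them, say the first, contains infinitely many points of $P$. Let $U$ be the next term of the sequence and continue inside $W\sm\overline U$.
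\end{proof}

The reflection theorem mentioned above is the following case of \cite[Theorem 3]{Ju}.

\begin{theorem}[Juh\'asz]\label{p:2}
Assume CH. If a compact space is not metrizable, then it has a closed subspace of weight $\omega_1$.
\end{theorem}

\section{Twisted sums from $\omega_1$-sequences}

No additional axioms are assumed in this section. The first lemma is a variant of the classical construction of a coherent sequence of functions, familiar from Aronszajn trees; cf.\ \cite[Chapter II, \S5]{Ku}.

\begin{lemma}\label{ts:1}
There are functions $p_\alpha:\omega\lra[0,\alpha]$ and infinite sets $A_\alpha\sub\omega$, for $\alpha<\omega_1$, such that whenever $\alpha<\beta<\omega_1$,
\begin{enumerate}[(i)]
\item $\min(p_\beta,\alpha)=^\ast p_\alpha$;
\item $p_\beta(k)=\alpha$ for all but finitely many $k\in A_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by recursion, preserving (i) and keeping each set $p_\alpha^{-1}(\{\alpha\})$ infinite. Let $p_0=0$. Given $p_\alpha$, split $p_\alpha^{-1}(\{\alpha\})$ into two infinite sets $A_\alpha$ and $B_\alpha$. Let $p_{\alpha+1}$ be equal to $\alpha+1$ on $B_\alpha$ and to $p_\alpha$ elsewhere. Then $\min(p_{\alpha+1},\alpha)=p_\alpha$, so (i) is preserved.

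If $\beta$ is a limit ordinal, take $\alpha_0<\alpha_1<\ldots$ with supremum $\beta$. By the inductive assumptions there are integers $m_0<m_1<\ldots$ such that $p_{\alpha_n}(m_n)=\alpha_n$ and
\[ \min(p_{\alpha_n}(k),\alpha_j)=p_{\alpha_j}(k)\quad\text{for all } j\le n \text{ and } k\ge m_n. \]
Put $p_\beta(k)=p_{\alpha_n}(k)$ if $m_n<k<m_{n+1}$, and $p_\beta(k)=\beta$ for the remaining $k$, which include every $m_n$. Then $\min(p_\beta(k),\alpha_j)=p_{\alpha_j}(k)$ for all $k\ge m_j$; for $k=m_n$ with $n\ge j$, both sides equal $\alpha_j$. Thus (i) holds for each $\alpha=\alpha_j$, and hence for all $\alpha<\beta$.

Finally, (ii) holds because $\min(p_\beta,\alpha+1)=^\ast p_{\alpha+1}$ and $p_{\alpha+1}=\alpha$ on $A_\alpha$.
\end{proof}

The functions $p_\alpha$ and the sets $A_\alpha$ are fixed from now on.

\begin{definition}\label{ts:2}
Let $Y$ be a Banach space. A family $(\nu_\alpha)_{\alpha<\omega_1}$ in $Y^\ast$ is \emph{eventually null} if it is bounded and the set $\{\alpha:\nu_\alpha(y)\neq0\}$ is countable for every $y\in Y$.
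\end{definition}

The argument of Correa and Tausk \cite[Theorem 2.3]{CT} uses an almost disjoint family to turn an operator with values in $c_0(\Gamma)$ into one with values in $\ell_\infty/c_0$. The functions $p_\alpha$ let us do the same for an eventually null family.

\begin{proposition}\label{ts:3}
Suppose that $\ext(Y,c_0)=0$ and that $(\nu_\alpha)_{\alpha<\omega_1}$ is eventually null in $Y^\ast$. Then there is a bounded sequence $(\mu_k)_{k<\omega}$ in $Y^\ast$ such that
\[ \lim_{k\in A_\alpha}\mu_k(y)=\nu_\alpha(y)\quad\text{for all } \alpha<\omega_1 \text{ and } y\in Y. \]
\end{proposition}

\begin{proof}
Consider the uniformly bounded operators
\[ T_\beta:Y\lra\ell_\infty,\qquad (T_\beta y)(k)=\nu_{p_\beta(k)}(y)\qquad(\beta<\omega_1). \]
Given $y$, take $\gamma<\omega_1$ such that $\nu_\xi(y)=0$ for all $\xi\ge\gamma$. Then $\nu_\xi(y)=\nu_{\min(\xi,\gamma)}(y)$ for every $\xi$, so Lemma \ref{ts:1}(i) gives $T_\beta y=^\ast T_\gamma y$ for all $\beta>\gamma$. Hence, if $Q:\ell_\infty\lra\ell_\infty/c_0$ is the quotient map, the formula
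\[ Ty=QT_\beta y\quad\text{for all sufficiently large }\beta<\omega_1 \]
defines a bounded linear operator $T:Y\lra\ell_\infty/c_0$.

Form the usual pull-back $X=\{(x,y)\in\ell_\infty\oplus Y: Qx=Ty\}$, cf.\ \cite[Proposition 1.4.f]{CG}. The projection $X\lra Y$ is onto and its kernel is $c_0\times\{0\}$. By assumption it has a bounded linear right inverse $y\mapsto(Sy,y)$. Put $\mu_k(y)=(Sy)(k)$, so that $\|\mu_k\|\le\|S\|$.

Given $\alpha$ and $y$, choose $\beta>\alpha$ with $Ty=QT_\beta y$. Then $Sy-T_\beta y\in c_0$, while Lemma \ref{ts:1}(ii) shows that $(T_\beta y)(k)=\nu_\alpha(y)$ for all but finitely many $k\in A_\alpha$.
\end{proof}

\section{Nonmetrizable compacta under CH}

Three short lemmas precede the theorem. The first one supplies eventually null families. It is a form of the known fact that under CH compacta with a small diagonal are metrizable, proved by Hu\v{s}ek \cite{Hu} for weight $\omega_1$ and by Juh\'asz and Szentmikl\'ossy \cite{JS} in general.

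\begin{lemma}[CH]\label{ch:1}
Let $L$ be a closed nonmetrizable subspace of a compact space $K$. There are points $x_\alpha\neq y_\alpha$ in $L$, for $\alpha<\omega_1$, such that $(\delta_{x_\alpha}-\delta_{y_\alpha})_{\alpha<\omega_1}$ is eventually null in $M(K)$.
\end{lemma}

\begin{proof}
By Theorem \ref{p:2} we may assume that $L$ has weight $\omega_1$. Let $\{g_\xi:\xi<\omega_1\}$ be dense in $C(L)$. No countable subset of $C(L)$ separates the points of $L$, so there are $x_\alpha\neq y_\alpha$ in $L$ with $g_\xi(x_\alpha)=g_\xi(y_\alpha)$ for all $\xi<\alpha$. If $f\in C(K)$, then $f|L$ is the limit of some sequence $(g_{\xi_n})_n$, and $f(x_\alpha)=f(y_\alpha)$ for all $\alpha>\sup_n\xi_n$.
\end{proof}

\begin{lemma}[CH]\label{ch:2}
There is a function $\sigma:\omega_1\lra\omega$ with the following property: for every bounded $h:\omega\lra\omega$ there is $\alpha<\omega_1$ such that $h(k)=\sigma(\alpha)$ for infinitely many $k\in A_\alpha$.
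\end{lemma}

\begin{proof}
List the bounded functions as $h_\alpha$, $\alpha<\omega_1$, and let $\sigma(\alpha)$ be a value which $h_\alpha$ takes infinitely often on $A_\alpha$.
\end{proof}

\begin{lemma}\label{ch:3}
Let $K$ be compact and suppose that, for each $\alpha<\omega_1$, the function $f_\alpha\in C(K)$ vanishes outside a compact metrizable set $F_\alpha\sub K$. Then the set
\[ D=\{(\mu(f_\alpha))_{\alpha<\omega_1}:\mu\in M(K)\} \]
has cardinality at most $\con$.
\end{lemma}

\begin{proof}
Put $H_\beta=\bigcup_{\xi<\beta}F_\xi$ for $\beta<\omega_1$, and let $\mu\in M(K)$. The numbers $|\mu|(H_\beta)$ form a nondecreasing $\omega_1$-sequence of reals, so they are constant from some $\beta$ on. For this $\beta$ we have $|\mu|(F_\alpha\sm H_\beta)=0$ for every $\alpha<\omega_1$. Hence all the integrals $\mu(f_\alpha)$ are determined by $\beta$ and the countably many measures $\mu|F_\xi$, $\xi<\beta$. Since $|M(F_\xi)|\le\con$, we get $|D|\le\omega_1\cdot\con^\omega=\con$.
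\end{proof}

\begin{theorem}[CH; Avil\'es, Marciszewski and Plebanek]\label{ch:4}
Every nonmetrizable compact space $K$ satisfies $\ext(C(K),c_0)\neq0$.
\end{theorem}

\begin{proof}
Assume that $\ext(C(K),c_0)=0$. Let $P$ be the set of those points of $K$ which have no metrizable neighborhood.
\medskip

\noindent{\sc Case 1.} $P$ is finite.
\medskip

Take $x_\alpha,y_\alpha$ from Lemma \ref{ch:1} with $L=K$. Some $f\in C(K)$ is injective on $P$, so only countably many pairs have both points in $P$. After discarding these pairs, renumbering the rest and interchanging $x_\alpha$ with $y_\alpha$ where necessary, we have $x_\alpha\notin P$ for all $\alpha$. Choose a compact metrizable neighborhood $F_\alpha$ of $x_\alpha$ and a function $f_\alpha\in C(K)$ vanishing outside $F_\alpha$, with $f_\alpha(x_\alpha)=1$ and $f_\alpha(y_\alpha)=0$.

For every $\theta:\omega_1\lra\{0,1\}$ the measures $\theta(\alpha)(\delta_{x_\alpha}-\delta_{y_\alpha})$ form an eventually null family. Proposition \ref{ts:3} gives measures $\mu^\theta_k$ such that
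\[ \theta(\alpha)=\lim_{k\in A_\alpha}\mu^\theta_k(f_\alpha)\quad\text{for all }\alpha<\omega_1. \]
Thus $\theta$ can be recovered from a sequence of elements of the set $D$ of Lemma \ref{ch:3}. It follows that $2^{\omega_1}\le\con^\omega=\con$, which contradicts CH.
\medskip

\noindent{\sc Case 2.} $P$ is infinite.
\medskip

Let $U_i$, $i<\omega$, be the disjoint open sets given by Lemma \ref{p:1}. Each $U_i$ contains a closed neighborhood of a point of $P$, and such a neighborhood is not metrizable. By Lemma \ref{ch:1} there are points $x^i_\alpha\neq y^i_\alpha$ in $U_i$ such that, for each $i$, the measures $\nu^i_\alpha=\delta_{x^i_\alpha}-\delta_{y^i_\alpha}$ form an eventually null family.

Take $\sigma$ from Lemma \ref{ch:2} and put $\nu_\alpha=\nu_\alpha^{\sigma(\alpha)}$. This family is eventually null too, as there are only countably many indices $i$. Let $(\mu_k)$ be the sequence which Proposition \ref{ts:3} provides for it, and fix an integer $n\ge1$ such that $\|\mu_k\|\le n/2$ for all $k$. Since $U_0,\ldots,U_{n-1}$ are disjoint, for each $k$ there is $h(k)<n$ with
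\[ |\mu_k|(U_{h(k)})\le 1/2. \]
By the choice of $\sigma$ there is $\alpha$ such that, for $i=\sigma(\alpha)$, we have $h(k)=i$ for infinitely many $k\in A_\alpha$.

Take a continuous $f:K\lra[0,1]$ vanishing outside $U_i$, with $f(x^i_\alpha)=1$ and $f(y^i_\alpha)=0$. Then $|\mu_k(f)|\le1/2$ for infinitely many $k\in A_\alpha$. But $\lim_{k\in A_\alpha}\mu_k(f)=\nu_\alpha(f)=1$, a contradiction.
\end{proof}

\section{Compacta of weight $\omega_1$}

As a by-product, we show that for spaces of weight $\omega_1$ the assumption of CH can be weakened. We use the following case of the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En}: if $|J|=2^{\omega_1}$, then the power $\omega^J$ of the discrete space $\omega$ has a dense subset of cardinality at most $\omega_1$.

\begin{lemma}\label{w:1}
The conclusion of Lemma \ref{ch:2} holds whenever $\con<2^{\omega_1}$.
\end{lemma}

\begin{proof}
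Let $|J|=2^{\omega_1}$ and let $\{d_\alpha:\alpha<\omega_1\}$ be dense in $\omega^J$. Say that a bounded function $h:\omega\lra\omega$ \emph{avoids} $j\in J$ if the set $\{k\in A_\alpha:h(k)=d_\alpha(j)\}$ is finite for every $\alpha$.

If the values of $h$ are smaller than $n$, then $h$ avoids fewer than $n$ indices. Indeed, for distinct $j_0,\ldots,j_{n-1}\in J$ there is $\alpha$ with $d_\alpha(j_i)=i$ for all $i<n$, and $h$ takes one of these values infinitely often on $A_\alpha$. There are only $\con<|J|$ bounded functions, so some $j\in J$ is avoided by none of them. Put $\sigma(\alpha)=d_\alpha(j)$.
\end{proof}

\begin{theorem}\label{w:2}
Assume $\con<2^{\omega_1}$. Then $\ext(C(K),c_0)\neq0$ for every compact space $K$ of weight $\omega_1$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{ch:4} uses CH in three places: in the inequality $\con<2^{\omega_1}$ at the end of Case 1, in Lemma \ref{ch:2}, and in the appeal to Theorem \ref{p:2} in Lemma \ref{ch:1}. The first is now our assumption, and the second is covered by Lemma \ref{w:1}. The third is unnecessary, because every closed nonmetrizable subspace of $K$ already has weight $\omega_1$.
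\end{proof}

By the result of \cite{MP} on the cube $2^{\omega_1}$ quoted in the introduction, the cardinal assumption in Theorem \ref{w:2} cannot simply be omitted.

\begin{thebibliography}{99}

\bibitem{AMP} A.~Avil\'es, W.~Marciszewski and G.~Plebanek, \emph{Twisted sums of $c_0$ and $C(K)$-spaces: a solution to the CCKY problem}, Adv. Math. 369 (2020), 107168; arXiv:1902.07783.

\bibitem{CCKY} F.~Cabello S\'anchez, J.M.F.~Castillo, N.J.~Kalton and D.T.~Yost, \emph{Twisted sums with $C(K)$ spaces}, Trans. Amer. Math. Soc. 355 (2003), 4523--4541.

\bibitem{CCY} F.~Cabello S\'anchez, J.M.F.~Castillo and D.~Yost, \emph{Sobczyk's theorems from A to B}, Extracta Math. 15 (2000), 391--420.

\bibitem{Ca} J.M.F.~Castillo, \emph{Nonseparable $C(K)$-spaces can be twisted when $K$ is a finite height compact}, Topology Appl. 198 (2016), 107--116.

\bibitem{CG} J.M.F.~Castillo and M.~Gonz\'alez, \emph{Three-space problems in Banach space theory}, Lecture Notes in Math. 1667, Springer, Berlin, 1997.

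\bibitem{CT} C.~Correa and D.V.~Tausk, \emph{Nontrivial twisted sums of $c_0$ and $C(K)$}, J. Funct. Anal. 270 (2016), 842--853.

\bibitem{En} R.~Engelking, \emph{General topology}, Heldermann, Berlin, 1989.

\bibitem{Hu} M.~Hu\v{s}ek, \emph{Topological spaces without $\kappa$-accessible diagonal}, Comment. Math. Univ. Carolinae 18 (1977), 777--788.

\bibitem{Ju} I.~Juh\'asz, \emph{On the weight-spectrum of a compact space}, Israel J. Math. 81 (1993), 369--379.

\bibitem{JS} I.~Juh\'asz and Z.~Szentmikl\'ossy, \emph{Convergent free sequences in compact spaces}, Proc. Amer. Math. Soc. 116 (1992), 1153--1160.

\bibitem{Ku} K.~Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem{MP} W.~Marciszewski and G.~Plebanek, \emph{Extension operators and twisted sums of $c_0$ and $C(K)$ spaces}, J. Funct. Anal. 274 (2018), 1491--1529.

\end{thebibliography}

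\end{document}
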